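\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\Covered}{\mathsf{Covered}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\Ham}{\mathit{Ham}}
\newcommand{\Lev}{\mathit{Lev}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\defproblem}[3]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\vspace{2mm}}

\begin{document}

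\title{Breaking the Quadratic Barrier for $k$-Approximate Quasiperiodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string $C$ is a $k$-approximate cover of a text $T$ if every position of $T$ lies in a fragment at distance at most $k$ from $C$.
It is a $k$-approximate seed if it covers a superstring of $T$ in this sense.
Exact covers and seeds of a text of length $n$ can be found in linear time.
The known algorithms for approximate ones take at least quadratic time, even if $k=1$ and $C$ is restricted to be a factor of $T$.

We show that, for every fixed $k$ and under both Hamming and Levenshtein distance, a text can be preprocessed in near-linear time so that the number of positions covered by the approximate occurrences of any factor is returned in polylogarithmic time.
Hence the restricted approximate covers and seeds of a given length can be found in near-linear time.
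We handle all lengths together in $\Ot(n^{3/2})$ time.

We also prove two lower bounds under the Strong Exponential Time Hypothesis.
For all lengths together, no exponent below $4/3$ is possible for every fixed $k$.
For a single length under Hamming distance, we locate the number of errors at which the problem becomes quadratic:
it takes $n^{1+o(1)}$ time for $k=o(\log n/\log\log n)$, and it requires $n^{2-o(1)}$ time once $\omega(\log n/\log\log n)$ errors are allowed.
\end{abstract}

\section{Introduction}
Quasiperiodicity~\cite{AE93} describes strings that are assembled from possibly overlapping copies of a shorter string.
If every position of a text $T$ lies in an occurrence of $C$, then $C$ is called a \emph{cover} of $T$~\cite{AFI91}.
If the copies may also stick out of $T$, then $C$ is called a \emph{seed}~\cite{IMP96}.
These exact notions are well understood.
All covers, and a representation of all seeds, can be computed in linear time~\cite{MS94,KKRRW20}.
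The number of positions covered by each factor is encoded in the cover suffix tree~\cite{KPRRW15}, which can also be built in linear time~\cite{R23}.

A single error can destroy a cover.
For this reason Sim et al.~\cite{SPKL02} and Christodoulakis et al.~\cite{CIPS05} introduced \emph{$k$-approximate} covers and seeds, in which each copy may be at distance up to $k$ from $C$.
Finding such a string is NP-hard, even for binary texts under Hamming distance~\cite{KR20}.
Algorithms therefore address the \emph{restricted} problem, in which $C$ has to be a factor of $T$.
The first ones took $\Oh(n^3)$ time under Hamming distance and $\Oh(n^4)$ time under edit distance~\cite{SPKL02,CIPS05}.
Guth et al.~\cite{GMB08,GM10} studied the \emph{$k$-restricted} problem, where a bound $k$ on the number of mismatches is given; their algorithms are cubic as well.

The best bounds known to us are due to K\k{e}dzierski and Radoszewski~\cite{KR20}.
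They defined the \emph{$k$-coverage} of $C$ as the number of positions in its approximate occurrences, and computed it for all factors in $\Oh(n^2)$ time under Hamming distance and $\Oh(n^3)$ time under Levenshtein distance.
This gave an $\Oh(n^2k)$-time algorithm for $k$-restricted covers and seeds under Hamming distance.
They left open whether their algorithms are optimal.
Writing down one value per factor takes quadratic time, of course, but the exact algorithms avoid doing so.
We are not aware of a subquadratic algorithm that tolerates even one mismatch per copy.

We show that a bounded number of errors does not force quadratic time, and we determine how many mismatches do.
The notation $\Ot(\cdot)$ hides a factor $\log^{f(k)}n$ for some function $f$.
All our algorithms are deterministic.

\begin{enumerate}
\item For fixed $k$, under Hamming or Levenshtein distance, the $k$-coverage of any factor can be computed in $\Ot(1)$ time after $\Ot(n)$-time preprocessing.
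An arbitrary pattern $C$ takes $\Ot(|C|)$ time.
(See Section~\ref{sec:index}.)

As a consequence, $\Ot(n)$ time suffices to find all restricted $k$-approximate covers and seeds of a given length.
It also suffices to find the restricted covers of all lengths, except for nearly periodic ones.

\item For fixed $k$, under both distances, the restricted $k$-approximate covers and seeds of every length can be counted in $\Ot(n^{3/2})$ total time, and listed in $\Ot(1)$ additional time each.
(See Section~\ref{sec:all}.)

\item Under Hamming distance and for any $k\ge1$, one length takes $n\log^{\Oh(k)}n$ time and all lengths take $n^{3/2}\log^{\Oh(k)}n$ time.
(See Section~\ref{sec:ham}.)

\item Assume the Strong Exponential Time Hypothesis (SETH) and let $\epsilon>0$.
One length cannot be handled in $\Oh(n^{2-\epsilon})$ time for $k\le c\log n/\log\log n$, where $c$ depends on $\epsilon$.
Moreover, for some constant $k$, all lengths cannot be handled in $\Oh(n^{4/3-\epsilon})$ time.
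Both bounds hold for binary texts, for covers and seeds, and under both distances.
(See Section~\ref{sec:lower}.)

Thus the dependence on $k$ in item~3 is tight, and for larger $k$ the quadratic dependence on $n$ in~\cite{KR20} is optimal up to subpolynomial factors.
The second bound separates approximate quasiperiodicity from the exact one.
\end{enumerate}

Indexes for approximate pattern matching treat occurrences one by one, whereas coverage depends on how they overlap.
Our main tool, developed in Section~\ref{sec:cells}, describes \emph{all} occurrences in a block of the text after a constant number of comparisons between data computed from the pattern alone and data computed from the text alone.
Range searching then sums over the blocks.
Several ingredients are known.
Correcting a string towards a pivot is the idea behind errata trees~\cite{CGL04} and the framework of Thankachan et al.~\cite{TACA18}.
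The fact that many approximate occurrences force approximate periodicity was established in~\cite{BKW19,CKW20}, and positions that break a period serve as anchors in~\cite{CKPR21}.
We prove the versions that we need.
Lower bounds for other string problems with logarithmically many errors appear in~\cite{CFS19,KRS19}.

Amir et al.~\cite{ALLP19} use the name ``approximate cover'' for an exact cover of a string close to $T$.
Our results do not concern that notion.

\section{Preliminaries}
The text $T=T[0]\cdots T[n-1]$ is over an integer alphabet of size $n^{\Oh(1)}$.
We write $T[i,j)$ for the \emph{fragment} $T[i]\cdots T[j-1]$; the string that it spells is a \emph{factor} of $T$.
By $d$ we denote the Hamming distance $\Ham$, which is infinite for unequal lengths, or the Levenshtein distance $\Lev$.
We say that $U$ is \emph{within $k$} of $V$ if $d(U,V)\le k$.
Both distances are invariant under reversal, satisfy the triangle inequality, and satisfy
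\[ d(UU',VV')\le d(U,V)+d(U',V'),\qquad d(xU,xV)=d(U,V),\qquad d(U,V)\le d(Ux,Vy) \]
for strings $U,U',V,V'$ and letters $x,y$.
An alignment of cost at most $k$ shifts each matched letter by at most $k$.
Among any disjoint fragments of either string, it leaves all but $k$ \emph{intact}, that is, matched without edits.

An \emph{occurrence} of $C$ is an interval $[i,j)$ such that $T[i,j)$ is within $k$ of $C$.
The size of the union of all occurrences is the \emph{$k$-coverage} $\Covered_k^d(C,T)$.

\begin{definition}
A string $C$ with $|C|<n$ is a \emph{$k$-approximate cover} of $T$ if $\Covered_k^d(C,T)=n$.
A string $C$ with $2|C|\le n$ is a \emph{$k$-approximate seed} of $T$ if it is a $k$-approximate cover of a superstring of $T$.
\end{definition}

From now on we say simply cover and seed, and we assume $n>2k$.
A \emph{left overhang} of $C$ is an interval $[0,j)$ such that $T[0,j)$ is within $k$ of a suffix of $C$.
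Right overhangs are symmetric.
No occurrence of a seed in a superstring is long enough to contain $T$.
So $C$, with $2|C|\le n$, is a seed exactly if its occurrences and overhangs cover $T$.

We consider two problems.

\defproblem{$k$-Coverage Queries}{Text $T$, metric $d$ and integer $k$}{A data structure that, given $C$, returns $\Covered_k^d(C,T)$ and tells whether $C$ is a seed}

\defproblem{$k$-Restricted Approximate Covers/Seeds}{Text $T$, metric $d$ and integer $k$}{For every $\ell$, the size of the set $\A_\ell=\{a: T[a,a+\ell)\text{ is a cover/seed}\}$ and one of its elements, if there is any}

In Sections~\ref{sec:cells}--\ref{sec:all}, $k$ is a constant unless stated otherwise.

\subsection{Algorithmic Toolbox for Periodicity}
We denote the smallest period of $U$ by $\per(U)$ and the length of the longest common prefix of $U$ and $V$ by $\lcp(U,V)$.

\begin{fact}[\cite{KRRW24}]\label{fct:internal}
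After $\Oh(n)$-time preprocessing of $T$, each of the following takes $\Oh(\log n)$ time:
computing the longest common prefix or suffix of two fragments;
computing the smallest period of a fragment;
finding the exact occurrences of a fragment $P$ in a fragment shorter than $2|P|$, as an arithmetic progression.
\end{fact}

Consider the exact occurrences of $P$ in a fragment of length $t|P|$.
If $\per(P)>|P|/2$, there are $\Oh(t)$ of them.
Otherwise they form $\Oh(t)$ progressions with difference $\per(P)$.
In both cases $\Oh(t)$ queries find them.

We call a string \emph{$q$-periodic} if it is a factor of a two-way infinite string $Z$ with smallest period $q$.
By the periodicity lemma~\cite{FW65}, a $q$-periodic string of length at least $2q$ has smallest period $q$.
If $Z$ is given by such a fragment, an $\lcp$-query between $T$ and $Z$ reduces to two queries in $T$.

\begin{observation}\label{obs:period}
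Let $\tau=\floor{|K|/(4k+2)}$ and $q,q'\le\tau/2$.
If $K$ is within $k$ of a $q$-periodic string, then $q$ is the smallest period of the majority of the fragments $K[s\tau,(s+1)\tau)$, $0\le s<4k+2$.
If $K$ is also within $2k$ of a $q'$-periodic string, then $q'=q$.
\end{observation}

Indeed, each of the two alignments leaves a majority of these fragments intact.

\subsection{Algorithmic Toolbox for Alignments}
We pad patterns on both sides with infinitely many letters $\#$, and the text with infinitely many letters $\$$.
Neither letter belongs to the alphabet.

A \emph{walk} for one-way infinite strings $U,V$ starts at $(0,0)$.
If $U[x]=V[y]$, it \emph{slides} from $(x,y)$ to $(x+1,y+1)$ for free.
Otherwise $(x,y)$ is a \emph{stop}.
From a stop the walk may move, at cost~1, to $(x+1,y+1)$ or, under Levenshtein distance, to $(x+1,y)$ or $(x,y+1)$.
We only consider walks of cost at most $k$.
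Hence there are at most $3^{k+1}$ stops, and at most $k+1$ under Hamming distance.

For $|\delta|\le e\le k$, let $F(e,\delta)$ be the largest $x$ such that $(x,x+\delta)$ is a stop reached at cost at most $e$.
Under Hamming distance only $\delta=0$ is used.
We call $F$ the \emph{wave table} of $U,V$.

\begin{fact}[\cite{LV89}]\label{fct:wave}
For $x\ge0$ and $x+\delta\ge0$, we have $d(U[0,x),V[0,x+\delta))\le e$ if and only if $x\le F(e,\delta)$.
\end{fact}

\section{Computing Approximate Occurrences by Comparisons}\label{sec:cells}

\subsection{Dialogues}
Alice holds a query, and Bob holds an input that is known at preprocessing time.
A \emph{dialogue} is a deterministic procedure in which they compute privately and interact through steps of two kinds.
The kind of the next step is determined by the public answers so far.
\begin{itemize}
\item In a \emph{comparison}, each party submits an integer, and both learn whether the first is smaller than, equal to, or larger than the second.
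In particular, a party can send a bit.
\item In a \emph{mismatch step}, Alice submits a string $U$ and Bob submits a string $V$.
Let $h=\lcp(U,V)$.
An adversary publicly picks one of three types of answer:
(A) Alice learns $h$ and $V[h]$; (B) Bob learns $h$ and $U[h]$; (AB) both learn $h$.
\end{itemize}
Each submitted string consists of $\Oh(k)$ fragments and single letters, followed by the padding of its owner.
The fragments in one step are all read forwards or all read backwards.
Thus $h$ is finite, and two submitted strings can be compared with $\Oh(k)$ $\lcp$-queries.

The next lemma runs a dialogue against many inputs of Bob at once.

\begin{lemma}\label{lem:groups}
Consider a dialogue with at most $s\ge1$ steps and at most $t$ time of private computation.
From a list of $m\le n^{\Oh(1)}$ inputs of Bob one can build, in $mtk\log^{\Oh(s)}n$ time, a family of sublists called \emph{groups}, with a final state of Bob for every member of every group.
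Given an input of Alice, one can select in $tk\log^{\Oh(s)}n$ time groups that partition the list, and one final state of Alice for each of them.
This state and the state of any member of the group arise together in a valid run.
\end{lemma}
\begin{proof}
We use a multi-level range tree (cf.~\cite{B80}).
Consider a sublist whose members share the public answers so far.

If the next step is a comparison, sort the members by their integers and put them in the leaves of a balanced tree.
For any integer of Alice, the members that give a particular answer form $\Oh(\log n)$ subtrees.
We recurse on each subtree with each of the three answers, always cutting Bob off after time $t$.

If the next step is a mismatch step, sort the members lexicographically instead.
The \emph{pivot} $Z$ of an internal node is the last string in its left subtree.
Alice descends from the root.
If $U<Z$, she takes the right subtree with pivot $Z$ and goes left.
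Otherwise she takes the left subtree with pivot $Z$ and goes right.
She takes the final leaf with its own string as the pivot.
For every $V$ in a taken subtree, $Z$ lies between $U$ and $V$, so
\[ h=\min(\lcp(U,Z),\lcp(V,Z)). \]
Alice knows the first number and Bob knows the second, and we process their comparison as above.
If the first is smaller, then $V[h]=Z[h]$, which gives answer (A).
If the second is smaller, we get answer (B), and equality gives (AB).

Each step multiplies both the total size of the sublists and the number of selected sublists by $\Oh(\log^2n)$.
\end{proof}

A \emph{split number} is an integer represented as $\alpha+\beta$, where Alice knows $\alpha$ and Bob knows $\beta$.
Split numbers can be added and subtracted without interaction, and compared in one step.
If both parties know $q$, one step also reduces a split number modulo $q$: they reduce their shares and test whether the sum is at least $q$.

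\begin{lemma}\label{lem:walk}
Let Alice hold a padded fragment $U$ and Bob a padded fragment $V$.
With $k+1$ mismatch steps they can follow the walk given by any sequence of at most $k$ paid moves, and obtain the coordinates of its stops as split numbers.
Hence $\Oh(1)$ steps give the wave table as split numbers.
\end{lemma}
\begin{proof}
When the walk is at $(x,y)$, the parties hold the strings $S\,U[x,\infty)$ and $S\,V[y,\infty)$ for some common $S$, and the differences $|S|-x$ and $|S|-y$ are public.
Sliding changes neither the strings nor the differences.
A mismatch step reveals to at least one party the value $h=|S|$ at the next stop, and hence its coordinates.

After answer (A), Alice performs the paid move.
She replaces her letter at position $h$ by Bob's, deletes her letter, or inserts Bob's letter before hers.
Answer (B) is symmetric.
After answer (AB), both overwrite position $h$ by a fixed letter if the move is a substitution; otherwise the appropriate party deletes its letter.
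In each case the differences change by public amounts.
\end{proof}

\subsection{Cells of Approximate Matches}
Inside a periodic region, a pattern can be aligned with the text in many ways.
The following lemma will show that an optimal alignment can be routed either through the periodic string or through one of few pairs of positions.

\begin{lemma}\label{lem:route}
Let $U,V,Z$ be one-way infinite strings and let $e=d(U[0,x),V[0,y))\le k$. One of the following holds.
\begin{enumerate}[(1)]
\item For some $z$, $d(U[0,x),Z[0,z))+d(V[0,y),Z[0,z))\le e$.
\item There are a stop $(x',z)$ for $U,Z$ and a stop $(y',z)$ for $V,Z$ such that $x'\le x$, $y'\le y$ and
\[ d(U[0,x'),V[0,y'))+d(U[x',x),V[y',y))\le e. \]
\end{enumerate}
\end{lemma}
\begin{proof}
We grow a walk for $U,Z$ that is at $(x',z)$ and has cost $e_1$, and a walk for $V,Z$ that is at $(y',z)$ and has cost $e_2$.
We maintain the invariant
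\[ e_1+e_2+d(U[x',x),V[y',y))\le e. \]
If $x'=x$ or $y'=y$, the last term pays for deleting the remaining letters, and (1) holds.
Otherwise we look at the next letters.
If $U[x']=V[y']=Z[z]$, both walks slide.
If both $U[x']$ and $V[y']$ differ from $Z[z]$, then (2) holds by the triangle inequality.

Up to symmetry, the remaining case is $U[x']\ne Z[z]=V[y']$.
The first walk is at a stop, and an optimal alignment of $U[x',x)$ with $V[y',y)$ begins with an edit.
The first walk makes the corresponding paid move.
If this increases $z$, the second walk slides by one letter.
The invariant is preserved, and $x'+y'$ grows in every round.
\end{proof}

Let Alice hold a string $X$ with a distinguished fragment $K=X[c,c+L)$, called the \emph{core}.
We assume $L\ge8k+4$ and put $\tau=\floor{L/(4k+2)}$.
A \emph{match} is a quadruple $(a,b,i,j)$ such that
\begin{equation}\label{eq:range}
0\le a\le c,\qquad c+L\le b\le|X|,\qquad 0\le i\le j\le n,
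\end{equation}
and $X[a,b)$ is within $k$ of $T[i,j)$.
Its \emph{location} is $i+c-a$, which is roughly where the core is placed in $T$.

\begin{definition}
A \emph{cell} is a set of integer quadruples $(a,b,i,j)$ defined by
\[ a\in I_1,\quad b\in I_2,\quad i\in I_3,\quad j\in I_4,\quad j-i=b-a+\delta,\quad i-a\in D, \]
where $I_1,\ldots,I_4$ are intervals.
In an \emph{anchored} cell, $D$ has one element.
In a \emph{periodic} cell, $D$ is a finite arithmetic progression, whose difference we call the \emph{modulus}.
\end{definition}

Bob holds an interval $W$ of length $\Oh(L)$ and a position $c'$, called the \emph{hint}.
The hint is \emph{valid} if $K$ is within $k$ of a fragment of $T$ that starts at $c'$.

\begin{lemma}\label{lem:cells}
There is a dialogue with $\Oh(1)$ steps and $\Oh(\log n)$ private time that produces $\Oh(1)$ cells with the following properties.
\begin{enumerate}[(a)]
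\item Every element of a cell is a match.
\item If the hint is valid, every match located in $W$ belongs to a cell.
\item If a periodic cell with modulus $q$ contains $(a,b,i,j)$, then $q\le\tau/2$ and $X[a,b)$ is within $k$ of a $q$-periodic string.
\end{enumerate}
Both parties know $\delta$ and the modulus of each cell. The ends of $I_1,\ldots,I_4$ and of $D$ are split numbers.
\end{lemma}
\begin{proof}
All cells below are intersected with the ranges~\eqref{eq:range}.

\emph{Anchored cells.}
Suppose that Alice knows a position $u$ and Bob knows a position $t$.
We say that a match \emph{passes through} $(u,t)$ if $a\le u\le b$, $i\le t\le j$ and
\[ d(X[a,u),T[i,t))+d(X[u,b),T[t,j))\le k. \]
By Lemma~\ref{lem:walk}, the parties can compute the wave tables to the left and to the right of $(u,t)$.
Fix budgets $e_1+e_2=k$ for the two terms, and fix the differences $\delta_1=(t-i)-(u-a)$ and $\delta_2=(j-t)-(b-u)$.
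Then $i-a=t-u-\delta_1$ and $j-i=b-a+\delta_1+\delta_2$.
By Fact~\ref{fct:wave}, the budgets are met exactly if $a$ and $b$ lie in certain intervals.
So the matches that pass through $(u,t)$ form $\Oh(1)$ anchored cells.

\emph{Pieces.}
For $0\le s\le2k$ and $|\delta_0|\le k$, Bob takes the piece $P=T[c'+s\tau,c'+(s+1)\tau)$ and Alice takes $u=c+s\tau+\delta_0$.
They skip this choice unless $X[u,u+\tau)$ lies in the core and equals $P$.
For the remaining choices both know $q=\per(P)$.
Bob finds the exact occurrences of $P$ in $W$ extended by $2L$ on both sides.

We claim that, for a valid hint, every match located in $W$ passes through $(u,t)$ for one of these choices and one of these occurrences $t$.
As $(2k+1)\tau\le L-k$, all pieces lie in the fragment that is within $k$ of $K$.
At least $k+1$ of them are intact, and they correspond to disjoint fragments $X[u,u+\tau)$ of the core.
One of these is intact in an optimal alignment of the match, which proves the claim.

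If $q>\tau/2$, there are $\Oh(1)$ occurrences $t$, and we output the anchored cells of every pair $(u,t)$.

\emph{Periodic pieces.}
If $q\le\tau/2$, we process each of the $\Oh(1)$ progressions of occurrences separately.
Let $Z$ be the two-way infinite string with period $q$ and $Z[0,\tau)=P$. Both parties know it.
Alice privately computes the stops for $X[u,\infty)$ and $Z[0,\infty)$.
Bob does the same for $T[t,\infty)$ and $Z[0,\infty)$, where $t$ is in the progression.
Every such walk first slides to the last element of the progression, by a multiple of $q$.
Hence the positions of the stops in $T$, their diagonals and their costs do not depend on $t$.
The parties proceed in the same way to the left.
We output the anchored cells of all pairs $(u',t')$, where $u'$ is the position in $X$ of a stop of Alice and $t'$ is the position in $T$ of a stop of Bob.

Next, fix budgets $e_1+e_2+e_3+e_4=k$ and admissible differences $\delta_1,\ldots,\delta_4$.
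Consider the quadruples for which some $t$ in the progression satisfies
\begin{align*}
z_1&:=u-a+\delta_1=t-i+\delta_3, & z_2&:=b-u+\delta_2=j-t+\delta_4,\\
e_1&\ge d(X[a,u),Z[-z_1,0)), & e_2&\ge d(X[u,b),Z[0,z_2)),\\
e_3&\ge d(T[i,t),Z[-z_1,0)), & e_4&\ge d(T[t,j),Z[0,z_2)).
\end{align*}
The equalities say that $i-a$ lies in a translate of the progression and that $(j-i)-(b-a)$ is fixed.
Non-negativity of all lengths amounts to bounds on $a$ and $b$.
By Fact~\ref{fct:wave}, the four inequalities amount to bounds on $a$, $b$, $i$ and $j$, respectively, which do not depend on $t$.
So these quadruples form a periodic cell, which we output.
It satisfies (a) by the triangle inequality, and it satisfies (c) by construction.

It remains to prove (b) for a match that passes through $(u,t)$ with $t$ in the progression.
Apply Lemma~\ref{lem:route} on both sides of $(u,t)$.
If case (2) holds on some side, the match passes through one of the pairs $(u',t')$.
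If case (1) holds on both sides, the match lies in one of the periodic cells.
\end{proof}

We will also run this procedure on a single machine, usually with $X=T$ and the hint $c'=c$.
It then takes $\Oh(\log n)$ time.
Under Hamming distance there is only one walk for each pair of strings, so every loop above has $k^{\Oh(1)}$ iterations.
In that case, for arbitrary $k$, the procedure returns $k^{\Oh(1)}$ cells in $k^{\Oh(1)}\log n$ time.
This remains true if $X$ is a fragment of $T$ with $\Oh(k)$ substitutions.

Fix $a\in I_1$ and $b\in I_2$ in a cell with modulus $q$, taking $q=1$ for an anchored cell.
The cell then describes occurrences $[i,i+m)$ of the common length $m=b-a+\delta$, where
\begin{equation}\label{eq:starts}
i\in I_3\cap(I_4-m)\cap[a+\min D,\,a+\max D],\qquad i\equiv a+\min D\pmod q.
\end{equation}
Since $q\le m$, \emph{their union is an interval}.
Its ends are obtained by $\Oh(1)$ additions, comparisons and reductions modulo $q$.

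\section{Computing $k$-Coverage in Polylogarithmic Time}\label{sec:index}
We answer a slightly more general query: given $C$ and an interval $Q$, count the positions of $Q$ covered by occurrences of $C$.
Assume for now that $C$ is a fragment of $T$.

A \emph{scale} is a number $L=(8k+4)2^t$ with $t\ge0$ and $L=\Oh(n)$.
For each scale we build a structure for the queries with $L\le|C|<2L$.
Cut $T$ into blocks of length $L$.
An occurrence that meets a block $B$ starts in the interval $W_B$ obtained by extending $B$ by $3L$ to the left.
The inputs of Bob are all pairs $(B,c')$ with $c'\in W_B$. There are $\Oh(n)$ of them.

Alice takes $X=C$ with the core $C[0,L)$, and the parties run the dialogue of Lemma~\ref{lem:cells} with $W=W_B$.
They restrict the cells to $a=0$, $b=|C|$ and $i\in W_B$.
By~\eqref{eq:starts}, they obtain $\Oh(1)$ intervals whose ends are split numbers.
If the smallest left end equals $c'$, they sort the ends and output, as a split number, how many positions of $B\cap Q$ the intervals cover.
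Otherwise they output zero.

\begin{lemma}\label{lem:sum}
The sum of the outputs over all inputs of Bob is the number of covered positions of $Q$.
\end{lemma}
\begin{proof}
Fix a block $B$.
If the test on $c'$ succeeds, then $c'$ starts an occurrence by Lemma~\ref{lem:cells}(a), so the hint is valid.
By (b), the cells then describe all occurrences that start in $W_B$.
Hence $c'$ is the first such start, and the output is the number of covered positions of $B\cap Q$.
Conversely, the first start in $W_B$, if it exists, is a valid hint and passes the test.
\end{proof}

We apply Lemma~\ref{lem:groups} and store, for each group, its size and the sum of Bob's shares of the output.
A selected group contributes that sum plus its size times Alice's share.

Queries with $|C|<8k+4$ use a simpler dialogue.
Bob holds a single position, and the parties test the $\Oh(1)$ fragments of length at most $|C|+k$ that contain it, using Lemma~\ref{lem:walk}.

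To recognize seeds we also need overhangs.

\begin{lemma}\label{lem:overhang}
Given $a$, $b$ and $J$, the longest left overhang of $T[a,b)$ of length less than $J$ can be found in $\Ot(1)$ time. The same holds for right overhangs.
\end{lemma}
\begin{proof}
Lengths below $8k+4$ are tested directly.
For lengths in $[L,2L)$, where $L$ is a scale, use Lemma~\ref{lem:cells} with $X=T$, the core $T[0,L)$ and $W=[b-3L,b]$.
The overhangs correspond to the matches $(0,j,a',b)$ with $a'\ge a$.
In each cell the feasible values of $j$ form an arithmetic progression, so the largest one below $J$ is found in constant time.
\end{proof}

We let $Q$ be the interval between the longest left and the longest right overhang, and test whether all of $Q$ is covered.

Finally, let $C$ be given explicitly.
We build the structure of Fact~\ref{fct:internal} for $C$.
With the suffix tree of $T$ we compute matching statistics~\cite{G97}: for each $x$, the longest prefix of $C[x,|C|)$ that occurs in $T$, as a fragment of $T$.
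We do the same for the reversed strings.
This takes $\Ot(|C|)$ time and reduces $\lcp$-queries between $C$ and $T$ to queries in $T$, so the dialogue can be run as before.
The overhangs are computed as in Lemma~\ref{lem:overhang}, in the string that consists of $C$ placed between the prefix and the suffix of $T$ of length $\min(n,|C|+k)$.

\begin{theorem}\label{thm:index}
Let $k$ be fixed and $d\in\{\Ham,\Lev\}$.
After $\Ot(n)$-time preprocessing, \textsc{$k$-Coverage Queries} take $\Ot(1)$ time for a fragment of $T$ and $\Ot(|C|)$ time for an arbitrary string $C$.
In particular, $\A_\ell$ can be computed in $\Ot(n)$ time for any given $\ell$.
\end{theorem}

Call $C$ \emph{nearly periodic} if it is within $k$ of a $q$-periodic string with $q\le|C|/(16k+8)$.

\begin{corollary}
For fixed $k$, one can compute in $\Ot(n)$ time a list of restricted covers that includes all those that are not nearly periodic.
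\end{corollary}
\begin{proof}
We test all fragments shorter than $16k+8$.
Any other fragment $T[a,b)$ has length in $[2L,4L)$ for a scale $L$, and it contains a core $T[c,c+L)$ with $L\mid c$ and $c-a<L$.
If it is a cover, there is a match $(a,b,0,j)$ located in $[0,L)$.
Unless the fragment is nearly periodic, this match lies in an anchored cell, which determines $a$.
So each core gives $\Oh(1)$ values of $a$ and $\Oh(L)$ values of $b$.
We test these $\Oh(n\log n)$ candidates with Theorem~\ref{thm:index}.
\end{proof}

\section{Computing Approximate Covers and Seeds of All Lengths}\label{sec:all}
Lengths below $\max(\sqrt n,32k+16)$ are handled by Theorem~\ref{thm:index} in $\Ot(n^{3/2})$ time.
Fix a larger length $\ell$, and put $L=\floor{\ell/4}$ and $C_a=T[a,a+\ell)$.
For a multiple $c$ of $L$, the \emph{batch} of $c$ consists of the positions $a\in[0,n-\ell]$ with $c-2L<a\le c-L$.
Each such $C_a$ contains the core $T[c,c+L)$, with at least $L$ letters on either side.
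We will process a batch in $\Ot(\sqrt n)$ time.

\subsection{Approximate Covers}
By Lemma~\ref{lem:cells}(c) and Observation~\ref{obs:period}, all non-empty periodic cells for this core have the same modulus $q$, which is found by a majority vote.
We discard the periodic cells with other moduli, and set $q=1$ if the vote gives no admissible value.
We view $a=qh+r$, with $0\le r<q$, as the point in row $h$ and column $r$ of a grid.

A partial function of $a$ is \emph{simple} if $\Oh(1)$ horizontal and vertical lines cut the grid into rectangles on each of which it is undefined or has one of the forms
\[ \gamma,\qquad a+\gamma,\qquad r+\gamma, \]
where $\gamma$ does not depend on $a$.
Comparing two such forms amounts to comparing $a$, $r$ or $a-r=qh$ with a fixed number.
After $\Oh(1)$ further lines, the result is the same throughout each rectangle.
In particular, minima and maxima of simple functions are simple.

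\begin{observation}\label{obs:simple}
Consider the integers that are congruent to $a+\gamma_0$ modulo $q$ and satisfy $\Oh(1)$ lower and upper bounds of the form $\gamma$ or $a+\gamma$.
The smallest and the largest of them are simple functions, and they take only the forms $a+\gamma$ and $r+\gamma$.
\end{observation}

Indeed, rounding a bound $a+\gamma$ to the residue class changes it by a fixed amount.
Rounding a bound $\gamma$ gives $r+\gamma'$, where $\gamma'$ takes at most two values, separated by a vertical line.

Cut $T$ into $\Oh(\sqrt n)$ blocks of length $L$.
For each block, Lemma~\ref{lem:cells} gives $\Oh(1)$ cells that contain all matches located at distance at most $2\ell$ from it.
By~\eqref{eq:starts} and Observation~\ref{obs:simple}, the part of the block covered by $C_a$ is a union of $\Oh(1)$ intervals whose ends are simple functions of $a$.
The order of these ends and of the ends of the block decides whether the block is covered.
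So the positions $a$ for which it is not covered form $\Oh(1)$ \emph{forbidden rectangles}.
We also forbid the points outside the batch.

The covers in the batch are the grid points outside $\Oh(\sqrt n)$ rectangles.
A sweep with a segment tree, as for the area of a union of rectangles~\cite{PS85}, counts them in $\Ot(\sqrt n)$ time and lists them in $\Oh(\log n)$ additional time each.

\subsection{Approximate Seeds}
Let $\ell\le n/2$ and $J=\ell-L+k$; note that $J\le\ell-k$.
An overhang is \emph{long} if its length is at least $J$, and \emph{short} otherwise.
Occurrences and long overhangs are called \emph{main intervals}. All of them have length at least $J$.

The suffix or prefix of $C_a$ that forms a long overhang has length at least $\ell-L$, so it contains the core.
Hence long overhangs appear in the same cells as before, as matches $(a',a+\ell,0,j)$ with $a'\ge a$ and $(a,b',i,n)$ with $b'\le a+\ell$.
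After eliminating $a'$ or $b'$, the constraints of a cell on $j$ or $i$ are as in Observation~\ref{obs:simple}, apart from fixed bounds on $a$.
So the free end of the longest such overhang in a cell is a simple function.

Let $f(a)$ be the first position covered by a main interval.
Let $\lambda(b)$ be the largest $j<J$ such that $T[0,j)$ is within $k$ of a suffix of $T[0,b)$.
As $J+k\le\ell$, the longest short left overhang of $C_a$ has length $\lambda(a+\ell)$.
Therefore $C_a$ is a seed if and only if
\begin{enumerate}[(i)]
\item the main intervals cover the positions $J-1,\ldots,n-J$,
\item $\lambda(a+\ell)\ge f(a)$, and
\item the condition symmetric to (ii) holds at the right end.
\end{enumerate}
Condition (i) gives $\Oh(\sqrt n)$ forbidden rectangles, as for covers.

\begin{lemma}
Among the positions $a$ of the batch for which a main interval contains $J-1$, those that violate (ii) form $\Oh(\sqrt n)$ rectangles. They can be found in $\Ot(\sqrt n)$ time.
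\end{lemma}
\begin{proof}
For these positions, $f$ is determined by the cells of one block, so it is simple.
Fix a rectangle $\mathcal R$ on which $f$ has one form and comes from one cell.
Dropping the last letters of two strings does not increase their distance, so $\lambda(b+1)\le\lambda(b)+1$.
Each value of $\lambda$ is available in $\Ot(1)$ time by Lemma~\ref{lem:overhang}.

If $f$ comes from a left overhang, it is zero and (ii) holds.
A right overhang cannot contain $J-1$, because $n-J+1>\ell+k$.
So we may assume that $f$ comes from an occurrence.
If $f(a)=a+\gamma$, which is always the case for an anchored cell, then $\lambda(a+\ell)-f(a)$ is non-increasing, and one binary search suffices.

Otherwise $f(a)=r+\gamma$ and the cell is periodic, so every $C_a$ with $a\in\mathcal R$ is within $k$ of a $q$-periodic string.
In each row, $\lambda(a+\ell)-f(a)$ is still non-increasing.
We cut $\mathcal R$ into $\Oh(\sqrt n)$ horizontal stripes, in each of which (ii) depends on $r$ only.
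One binary search per stripe then completes the proof.
If $q\ge\sqrt n$, each row is a stripe.
Otherwise let $M=(8k+4)\lceil\sqrt n\,\rceil$. We treat two kinds of short overhangs separately.

\emph{Length at least $M$.}
These overhangs are matches $(0,j,a',a+\ell)$ for the core $T[0,M)$.
Their locations lie in a range of length $\Oh(\ell)$, so $\Oh(\sqrt n)$ calls to Lemma~\ref{lem:cells} give cells that contain all of them.
If such a match exists for some $a\in\mathcal R$, then $T[0,M)$ is within $2k$ of a $q$-periodic string.
By Observation~\ref{obs:period}, we may discard the periodic cells with a modulus other than $q$.
In each remaining cell, the largest feasible $j<J$ is a simple function by Observation~\ref{obs:simple}.
Comparing it with $f$ contributes $\Oh(1)$ horizontal lines.

\emph{Length less than $M$.}
Whether such an overhang reaches $f(a)$ depends only on $r$ and on the last $\min(\ell,M+k)$ letters of $C_a$.
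Let $a_1$ and $a_2$ be the smallest and the largest position in $\mathcal R$.
The fragments $C_{a_1}$ and $C_{a_2}$ overlap, and each is a concatenation of at most $2k+1$ fragments with period $q$.
(Here a fragment of length at most $q$ counts as having period $q$.)
So greedy $\lcp$-queries split $T[a_1,a_2+\ell)$ into $\Oh(1)$ such fragments.
The relevant letters of $C_a$ and $C_{a+q}$ are the same unless $a+\ell$ is at distance at most $M+k+q$ from a splitting point.
This affects $\Oh(M)$ rows, and we make each of them a stripe.
\end{proof}

Condition (iii) is handled symmetrically, and we finish with the same sweep.
There are $\Oh(n/\ell)$ batches for the length $\ell$, hence $\Oh(n\log n)$ batches in total.

\begin{theorem}\label{thm:all}
Let $k$ be fixed and $d\in\{\Ham,\Lev\}$.
\textsc{$k$-Restricted Approximate Covers} and \textsc{Seeds} can be solved in $\Ot(n^{3/2})$ time.
All sets $\A_\ell$ can be listed in $\Ot(\sum_\ell|\A_\ell|)$ additional time.
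\end{theorem}

\section{Optimal Dependence on $k$ under Hamming Distance}\label{sec:ham}
Now let $d=\Ham$ and let $k\ge1$ be part of the input.
We may assume $k\le\log n$, since otherwise brute force takes $\log^{\Oh(k)}n$ time.
Factors $k^{\Oh(k)}$ are then absorbed in $\log^{\Oh(k)}n$.

Lemma~\ref{lem:overhang} and the processing of batches use $k^{\Oh(1)}$ cells and lines wherever we wrote $\Oh(1)$, so their running times depend polynomially on $k$.
The dialogue of Section~\ref{sec:index}, however, has too many steps.
We show how to compute a single set $\A_\ell$ with a dialogue of $\Oh(k)$ steps.

For each fragment $C$ of length $\ell$, we first check that the first and the last $2\ell$ positions of $T$ are covered.
This is done with Lemmas~\ref{lem:cells} and~\ref{lem:overhang}, or directly if $\ell<8k+4$.
Call an occurrence of $C$ that starts at $i<n-2\ell$ \emph{bad} if no occurrence starts in $(i,i+\ell]$.
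A bad occurrence leaves the position $i+\ell$ uncovered.
Conversely, if $C$ passed the check, then its first uncovered position directly follows a bad occurrence.
So it suffices to count bad occurrences.

\paragraph{A common reference.}
Bob's inputs are the positions $i<n-2\ell$.
The parties follow the walk for $C$ and $T[i,i+\ell)$ as in Lemma~\ref{lem:walk}, and test at each stop whether they have reached the end.
If they do so after at most $k$ substitutions, then $i$ starts an occurrence, and they hold the same string $S$, which is within $k$ of both original strings.
By Lemma~\ref{lem:groups}, the occurrences of $C$ at these positions are partitioned into $\log^{\Oh(k)}n$ groups, and the members of each group share $S$ with Alice.

Put $\tau=\floor{\ell/(8k+2)}$.
If $S$ is within $2k$ of a $q$-periodic string with $q\le\tau/2$, let $R$ be that string.
It is unique, because two such strings agree on one of $8k+2$ disjoint fragments of length $\tau$.
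Otherwise let $R=S$ and $q=1$.
Each party finds $R$ on its own: it tries the periodic extension of each of these fragments that it has not modified, and verifies it with $\Oh(k)$ $\lcp$-queries.
Alice lists the positions $x_1<\dots<x_p$, where $p\le3k$, at which $C$ differs from $R$, and the letters $y_j=C[x_j]$.

Bob privately applies Lemma~\ref{lem:cells} with threshold $2k$, core $X=S$, hint $i$ and $W=(i,i+\ell]$.
He obtains the starts in $W$ of the fragments within $2k$ of $S$, as $k^{\Oh(1)}$ singletons and progressions with difference $q$.
They include all starts of occurrences of $C$ in $W$.
(If $\ell<16k+4$, he lists these starts directly.)

Let $D$ be one of these sets, and place a copy of $R$ at each $s\in D$.
The copies agree on their overlaps, and the first and the last one together span all the others.
Each is within $4k$ of the text below it, so altogether they differ from $T$ in at most $8k$ positions.
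Bob cuts $D$ into $\Oh(k)$ non-empty progressions $D'$, in each of which the set $M$ of these positions inside $[s,s+\ell)$ does not depend on $s$.
For $s\in D'$,
\[ \Ham(C,T[s,s+\ell))=p+|M|-\sum_{j:\;s+x_j\in M}\bigl(1+[\,y_j=T[s+x_j]\,]\bigr). \]
If $p+|M|\le k$, every $s\in D'$ starts an occurrence.
Otherwise only the values $s=t-x_j$ with $t\in M$ need to be tried.
Thus, for each $p$, Bob can list $k^{\Oh(1)}$ tests of the forms
\[ x_j\le\gamma,\qquad x_j-x_{j'}=\gamma,\qquad x_j\bmod q=\gamma,\qquad y_j=\gamma, \]
and a Boolean circuit of size $k^{\Oh(1)}$ that decides from their results whether $i$ is bad.

\paragraph{Summing over a group.}
The inequalities cut the space of vectors $x=(x_1,\ldots,x_p)$ into $k^{\Oh(k)}$ boxes.
The other tests are linear equations in the vector $z=(x_j,\,x_j\bmod q,\,y_j)_{j\le p}$, whose $3p$ coordinates we treat as independent variables.
Call a set of these equations \emph{closed} if it has a rational solution and contains every listed equation that it implies.
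A closed set is determined by a basis of at most $3p$ equations, so there are $k^{\Oh(k)}$ closed sets.

Let $\phi(B,E)$ be the value of the circuit when the inequalities are answered as in the box $B$ and exactly the equations of $E$ are declared true.
By induction on $|E|$, Bob computes weights such that $\phi(B,E)=\sum_{E'\subseteq E}w(B,E')$, where $E$ and $E'$ are closed.
The equations satisfied by an actual vector $z$ form a closed set. Hence
\[ [\,i\text{ is bad}\,]=\sum_{B,E'}w(B,E')\cdot[\,x\in B\,]\cdot[\,z\text{ satisfies }E'\,]. \]

Fix a basis of each $E'$.
Call the list of its left-hand sides its \emph{type}, and the list of its right-hand sides its \emph{key}.
There are $k^{\Oh(k)}$ possible types.
For each group, value of $p$, type and key, we collect the weighted boxes of all members.
A $p$-dimensional range tree on their signed corners~\cite{B80} returns the total weight of the boxes that contain a given point.
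It takes $\log^{\Oh(k)}n$ time per box and per query.
For each selected group and each type, Alice evaluates the left-hand sides on $z$, looks up the resulting key, and asks one query.
The answers add up to the number of bad occurrences.

\begin{theorem}\label{thm:ham}
Under Hamming distance, for every $k\ge1$, the set $\A_\ell$ for a given $\ell$ can be computed in $n\log^{\Oh(k)}n$ time.
\textsc{$k$-Restricted Approximate Covers} and \textsc{Seeds} can be solved in $n^{3/2}\log^{\Oh(k)}n$ time.
\end{theorem}

\section{Hardness of $k$-Restricted Approximate Covers and Seeds}\label{sec:lower}
SETH~\cite{IP01} states that for every $\epsilon>0$ there is $h$ such that $h$-SAT with $v$ variables cannot be solved in $\Oh(2^{(1-\epsilon)v})$ time.

\begin{fact}[\cite{W05,IPZ01}]\label{fct:ov}
Under SETH, for every $\epsilon>0$ there is $c$ such that the following cannot be done in $\Oh(N^{2-\epsilon})$ time:
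given two sets of $N$ vectors in $\{0,1\}^{\lceil c\log N\rceil}$, decide if some vector of the first set is orthogonal to some vector of the second.
\end{fact}

Both reductions below produce a Hamming cover in one case and exclude a Levenshtein seed in the other, for lengths at most $n/2$.
So they apply to covers and to seeds under either distance.
We describe binary strings by the positions of their ones.
An edit accounts for at most one unmatched letter 1, which gives the following bound.

\begin{observation}\label{obs:ones}
Let two binary strings have $w$ and $m$ ones.
An alignment that matches $\mu$ pairs of ones costs at least $w+m-2\mu$.
Equality holds for the position-by-position alignment of strings of equal length.
\end{observation}

\subsection{A Quadratic Bound for One Length}
Take an instance from Fact~\ref{fct:ov} of dimension $\Delta$. We may assume that it has no zero vector.
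Let $\beta=\floor{\frac15\log_2\Delta}$, $V=2^\beta$ and $r=\lceil\Delta/\beta\rceil$, so that $V^4=\Oh(r)$.
We write a vector $a$ as $(a_1,\ldots,a_r)\in[0,V)^r$, and say that two numbers \emph{clash} if they share a set bit.
Put
\[ \kappa_j=\floor{j/V^2},\quad g=V^2+1,\quad H=g+\kappa_r,\quad w=g+r,\quad \Lambda=8(V^2H+3w). \]
For a vector $a$ of the first set and a vector $b$ of the second, define
\begin{align*}
A(a)&=(\Lambda+[0,g))\ \cup\ \{2^j\Lambda-Ha_j:1\le j\le r\},\\
B(b)&=\bigcup_{x,y\in[0,V)\text{ clash}}\bigl(\Lambda+H(Vy+x)+[0,H)\bigr)\\
&\qquad\cup\ \{2^j\Lambda+HVb_j+\kappa_j:1\le j\le r\}\ \cup\ (2^{r+1}\Lambda+[0,3w)).
\end{align*}
Then $|A(a)|=w$, and $m=|B(b)|=\Oh(r)$ does not depend on $b$.

\begin{lemma}\label{lem:shift}
Some translate of $A(a)$ has more than $g$ points in $B(b)$ if and only if $a$ and $b$ are not orthogonal.
\end{lemma}
\begin{proof}
Every point is at distance less than $\Lambda/8$ from some $2^j\Lambda$; we say that it is in zone $j$.
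For $1\le j\le r$, the two points in zone $j$ meet under the shift $s_j=H(Vb_j+a_j)+\kappa_j$.
This shift takes $\Lambda+[0,g)$ into $B(b)$ if $a_j$ and $b_j$ clash, and entirely outside $B(b)$ otherwise.
So a clash gives $g+1$ common points.

Conversely, let a shift $s$ give more than $g$ common points.
If it takes a point of zone $j$ to a point of zone $j'$, then $(2^{j'}-2^j)\Lambda$ is the multiple of $\Lambda$ closest to $s$.
A non-zero multiple determines $j$, and one zone of $A(a)$ has at most $g$ points.
So the multiple is zero, and $s=s_j$ for some $j\ge1$.
As $\kappa_j=s\bmod H$, this holds for at most $V^2<g$ indices $j$.
Hence a point of zone 0 is also common, which means that $a_j$ and $b_j$ clash.
\end{proof}

Set $k=w+m-2(g+1)$ and note that $k\ge2w$.
Let $P=10(k+1)2^{r+2}\Lambda$ and $\ell=4P$.
After multiplication by $k+1$, all the sets lie in $[0,P/10)$.
Let $C_a$ be the string of length $\ell$ with ones at $2P+(k+1)A(a)$.
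A \emph{cluster} for $b$ with origin $o$ has ones at $o+(k+1)B(b)$.

The first part of $T$ is a row of clusters whose origins are $3P$ apart.
It has one cluster for each vector of the second set, and one for the all-ones vector at each end.
The other parts are the strings $C_a$.
We put $0^{10P}$ between consecutive parts and at both ends of $T$.

\begin{lemma}
If $a$ is orthogonal to no vector of the second set, then $C_a$ is a Hamming cover of $T$. Otherwise $C_a$ is not a Levenshtein seed of $T$.
\end{lemma}
\begin{proof}
In the first case, Lemma~\ref{lem:shift} and Observation~\ref{obs:ones} give, for each origin $o$, an occurrence that contains $[o-1.9P,o+1.9P)$ and meets no other cluster.
These occurrences cover the row.
Every other position lies in a fragment of length $\ell$ with at most $w$ ones, which is within $2w\le k$ of $C_a$.

Now let $a$ be orthogonal to $b$, and let $o$ be the origin of the cluster of $b$.
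Overhangs do not reach $o$.
An occurrence that contains $o$ has length at least $3.9P$, so it contains a whole cluster.
Since $w+m>k$, its alignment matches a pair of ones.
The ones of $C_a$ lie in $[2P,2.1P)$, so the occurrence stays at distance less than $2.2P$ from the origin of the matched cluster.
That origin must be $o$.
The shifts of the matched ones are congruent modulo $k+1$ and differ by at most $k$, so they are equal.
By Lemma~\ref{lem:shift}, at most $g$ pairs are matched, and the cost is at least $k+2$. This is a contradiction.
\end{proof}

So the set $\A_\ell$ decides the instance.
We have $k=\Oh(r)=\Oh(\log N/\log\log N)$ and $n=\Oh(NP)=N^{1+o(1)}$.

\begin{theorem}\label{thm:quadratic}
Under SETH, for every $\epsilon>0$ there is $c$ such that $\A_\ell$ cannot be computed in $\Oh(n^{2-\epsilon})$ time, given a binary text, a length $\ell$ and $k\le c\log n/\log\log n$.
This holds for covers and seeds, under Hamming and Levenshtein distance.
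\end{theorem}

\subsection{A Superlinear Bound for Constant $k$}
In the second reduction, a factor encodes an assignment by the part of $T$ that it contains and by its two endpoints.

Take an $h$-CNF formula with $v$ variables and a constant $r\ge2$. We may assume that $4r\mid v$.
Let $M=2^{v/4}$.
Split the variables into two groups of size $v/4$ and $r$ groups of size $v/(2r)$.
An assignment is then a tuple $(\xi,\eta,u)$ with $\xi,\eta\in[1,M]$ and $u\in[1,2^{v/(2r)}]^r$.
We also consider tuples with $\xi,\eta\in[0,2M]$.

A \emph{ban} specifies values $\xi^*,\eta^*\in[0,2M]$ and values $u_j^*$ for $j$ in a set $G\subseteq[1,r]$.
It \emph{excludes} the tuples that agree with it.
For each pair $(\xi^*,\eta^*)\notin[1,M]^2$ we create a ban with $G=\emptyset$.
For each other pair and each clause, we let $G$ index the small groups that meet the clause, and we create all bans that falsify the clause.
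There are $\Oh(M^2v^h2^{hv/(2r)})$ bans, and the formula is satisfiable if and only if some tuple is not excluded.

Put
\[ g=r+4,\quad w=2r+6,\quad k=5w,\quad \gamma=64k^2,\quad R=4\gamma M,\quad \Lambda=10R,\quad P=10(r+2)\Lambda. \]
The text consists of the following parts, each described in its own coordinates.
Again we put $0^{10P}$ between the parts and at both ends.
We use the convention $u_0=u_0^*=0$.
\begin{itemize}
\item For each $u$ there is a \emph{candidate} with $w$ ones.
They are the \emph{signature} $[0,g)$, the \emph{left marker} at $-\Lambda$, and \emph{marker $j$} at $(j+1)\Lambda+\gamma u_j$ for $0\le j\le r$.
We write $C(u,x,y)$ for the fragment of $T$ that occupies the positions $-x,\ldots,y$ in these coordinates.
\item There is one \emph{filter}. It consists of five blocks of ones, $iP+[0,k+2)$ for $-2\le i\le2$.
\item For each ban there is a \emph{test}. It has a one at position 0 and $4w$ ones on each side of it.
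For $j\in G\cup\{0\}$, let $p_j=P+(j+1)\Lambda+\gamma(u_j^*-\xi^*)$.
The two \emph{probes} of marker $j$ are ones at
\[ p_j+\tfrac34\gamma\qquad\text{and}\qquad p_j-R-\tfrac34\gamma. \]
The two probes of the left marker are at $-(p+\frac34\gamma)$ and $-(p-R-\frac34\gamma)$, where $p=P+\Lambda-\gamma\eta^*$.
The remaining ones form two \emph{barriers}, at $R,R+4k,R+8k,\ldots$ and at $-R,-R-4k,\ldots$
\end{itemize}
Each barrier has more than $3w$ ones and spans less than $\gamma/8$ positions.
We ask whether $T$ has a restricted cover, or seed, whose length is in $I=[2P-2\gamma M,\,2P]$.

\begin{lemma}
If $(\xi,\eta,u)$ is not excluded, then $C=C(u,P-\gamma\xi,P-\gamma\eta)$ is a Hamming cover with $|C|\in I$.
\end{lemma}
\begin{proof}
We have $\xi,\eta\in[1,M]$, so $|C|\in I$.
Every fragment of length $|C|$ with at most $4w$ ones is an occurrence.
Such fragments cover everything except possibly the filter and position 0 of each test.

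Align the signature with the beginning of a block of the filter.
The resulting fragment meets no other block, so its distance from $C$ is $w+(k+2)-2g=k$.
These five occurrences cover the filter.

Now consider a test.
Its ban disagrees with the tuple, so either $\eta\ne\eta^*$, or $\theta=(u_j-\xi)-(u_j^*-\xi^*)$ is non-zero for some $j\in G\cup\{0\}$.
Consider the second case, and note that $|\theta|\le3M$.
If $C$ is placed at position $s$, marker $j$ falls on $s+p_j+\gamma\theta$.
For $\theta>0$ take $s=\frac34\gamma-\gamma\theta$, and for $\theta<0$ take $s=-R-\frac34\gamma-\gamma\theta$.
Then the marker meets a probe and $-R<s<0$.
So the fragment contains position 0 and at most $4w+1$ ones, and its distance from $C$ is at most $w+(4w+1)-2<k$.
The case $\eta\ne\eta^*$ is the mirror image, with the left marker and the right end of $C$.
\end{proof}

\begin{lemma}
If a fragment $C$ of $T$ with $|C|\in I$ is a Levenshtein seed, then some tuple is not excluded.
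\end{lemma}
\begin{proof}
We first show that $C$ surrounds a candidate.
The middle of a separator can only be covered by a fragment of zeros, so $C$ has at most $k$ ones.
Take an occurrence $Y$ that contains position 0 of the filter.
It is long enough to contain a whole block, and it has at most $2k$ ones.
So it contains exactly one whole block, which is one of the three middle ones.
At least two ones of this block are matched, and their partners in $C$ are at distance at most $2k+1$ from each other.
Ones this close occur in $T$ only inside a signature or inside a block of the filter.

Since $Y$ contains neither neighbouring block entirely, these partners are at distance at most $P+2k+2$ from both ends of $C$.
As $|C|\in I$, they are also at distance at least $P-2\gamma M-2k-3$ from both ends.
Thus $C$ contains their whole run of ones.
This run is a signature, because a block of the filter has more than $k$ ones.
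Therefore $C=C(u,x,y)$ with $x,y\in[P-2\gamma M-4k,\,P+4k]$.
Choose integers $\xi,\eta\in[0,2M]$ such that
\[ |x-(P-\gamma\xi)|\le\gamma/2\qquad\text{and}\qquad|y-(P-\gamma\eta)|\le\gamma/2. \]

Suppose that a ban excludes $(\xi,\eta,u)$, and take an occurrence that contains position 0 of its test.
The two barriers together have more than $6w=w+k$ ones, so the occurrence does not contain both entirely.
Assume that it misses a part of the left barrier.
Then its first position $s$ satisfies
\begin{equation}\label{eq:s}
-R-\gamma/8<s\le0.
\end{equation}
It contains the $4w+1$ ones at non-negative positions.
Since $w+4w+1>k$, some pair of ones is matched.

The left marker, the signature and marker $j$ can only be matched at distance at most $2R$ from $P-\Lambda$, $P$ and $P+(j+1)\Lambda$, respectively.
The probes of marker $j$ are at distance at most $2R$ from $P+(j+1)\Lambda$, and $\Lambda=10R$.
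So some marker $j\in G\cup\{0\}$ is matched with one of its own probes.
As the ban agrees with the tuple, this probe is at distance at most $\gamma/2+k$ from $s+p_j$.
Hence $s\ge\gamma/4-k$ or $s\le-R-\gamma/4+k$, and both contradict~\eqref{eq:s}.

If the occurrence misses a part of the right barrier, we measure positions from its right end.
Then only the left marker can be matched, and the same calculation gives a contradiction.
\end{proof}

The text has length $n=\Oh(M^3v^h2^{hv/(2r)})$, and $k=10r+30$ is a constant.
Given $0<\epsilon<1/3$, choose $h$ such that $h$-SAT has no $\Oh(2^{(1-\epsilon/2)v})$-time algorithm, and take $r\ge4h/\epsilon$.
Then
\[ \left(\tfrac34+\tfrac{h}{2r}\right)\left(\tfrac43-\epsilon\right)\le1-\tfrac34\epsilon+\tfrac16\epsilon<1-\tfrac12\epsilon, \]
so an $\Oh(n^{4/3-\epsilon})$-time algorithm would contradict the choice of $h$.

\begin{theorem}\label{thm:43}
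Under SETH, for every $\epsilon>0$ there is a constant $k$ such that one cannot decide in $\Oh(n^{4/3-\epsilon})$ time whether a binary text has a restricted $k$-approximate cover whose length lies in a given interval.
The same holds for seeds, and both statements hold under Hamming and Levenshtein distance.
\end{theorem}

\section{Conclusions}
For a fixed number of errors, coverage queries cost only polylogarithmically more than in the exact case, and restricted covers and seeds of all lengths can be computed in strongly subquadratic time.
Under Hamming distance and SETH, Theorems~\ref{thm:ham} and~\ref{thm:quadratic} place the transition to quadratic time at $k=\Theta(\log n/\log\log n)$.

Several questions remain.
For all lengths and constant $k$, our bounds leave the exponent between $4/3$ and $3/2$.
The power of the logarithm in Theorem~\ref{thm:index} grows quickly with $k$, and we do not know whether $\log^{\Oh(k)}n$ suffices under Levenshtein distance.
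Finally, Fact~\ref{fct:wave} can fail when the cost of an edit depends on the letters, so our algorithms do not extend directly to the weighted edit distance.

\end{document}
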